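\documentclass[draftclsnofoot,onecolumn,12pt]{IEEEtran}
\usepackage{cite,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\sinc}{sinc}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\one}{\mathsf{1}}
\newcommand{\cp}{\chi_{\parallel}}

\begin{document}
\title{The Exact Performance of Successive Interference Cancellation in Poisson Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the distribution of the number of users decoded by
successive interference cancellation (SIC) in Poisson networks with power-law
density and path loss. The result holds for every decoding threshold $\theta$,
fading distribution and noise power. The probability $p_k$ of decoding at least
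$k$ users is given by a linear recursion of order $\lceil1/\theta\rceil$ whose
coefficients are single integrals. For $\theta\ge1$, it is a closed-form product.
For every $\theta$, we find the asymptotic form of $p_k$ as $k\to\infty$ up to a
multiplicative constant.

We also answer the questions of Zhang and Haenggi on the aggregate throughput of
interference-limited networks. Its supremum over all rates is exactly
$1/\beta-1$, where $\beta$ is the exponent of the path loss process, and we
determine how fast this value is approached at low rates. However, the conjectured
monotonicity in the per-user rate fails for every $\beta\le1/4$.
\end{abstract}

\section{Introduction}

A receiver with successive interference cancellation (SIC) decodes the strongest
user, subtracts its signal, and repeats until a decoding attempt fails. In a random
network, the attempts share most of their interference and are therefore strongly
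dependent. This makes the number $N$ of decoded users much harder to analyze than
the outcome of any one attempt. This paper finds the distribution of $N$ in the
model of Zhang and Haenggi \cite{ZH} and the largest aggregate throughput that SIC
can deliver there.

\subsection{Successive Decoding and Related Work}

In \cite{ZH}, the network is summarized by one exponent $\beta\in(0,1)$. Let
$\xi_k^{-1}$ be the $k$-th largest received power and $I_k$ the sum of all smaller
ones. The main theorem of \cite{ZH} states that
\begin{equation}\label{eq:ZH}
\P(\xi_k^{-1}>\theta I_k)=\frac{1}{\theta^{k\beta}\Gamma(1+k\beta)\Gamma(1-\beta)^k},
\qquad\theta\ge1 .
\end{equation}
This describes the $k$-th attempt in isolation. It is used to bound
$p_k=\P(N\ge k)$, and the upper and lower bounds differ by the factor
$(1+1/\theta)^{\beta k(k-1)/2}$ \cite[Prop.~5]{ZH}. For $\theta<1$, \eqref{eq:ZH}
is only an upper bound. For the aggregate throughput $R$, \cite[Prop.~10]{ZH} gives
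$\lim_{\theta\to0}R\le1/\beta-1$. On the basis of simulations, Zhang and Haenggi
conjectured that this is an equality and that $R$ decreases with $\theta$, which
would make $1/\beta-1$ a bound at every rate.

The closest other work is that of B{\l}aszczyszyn and Keeler \cite{BK,KB}, which
builds on the inclusion-exclusion analysis of coverage in \cite{KBK}. They
generalized \eqref{eq:ZH} and obtained the joint density of the $k$ largest
normalized powers. They also identified these powers, in the noiseless case, with
the Poisson--Dirichlet process studied in \cite{PY,Handa}. Their density expresses
$p_k$ exactly, but as a coupled $k$-fold integral whose integrand is itself an
alternating sum of multiple integrals. A formula of this type is also used in the
recent analysis of SIC in satellite networks in \cite{AW}. In contrast, the formula
in this paper needs only one-dimensional integrals, whatever the values of $k$ and
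$\theta$.

For a finite population of users, exact capture probabilities with SIC are derived
in \cite{ZZ}, and large-population sum rates in \cite{BR}. Those models differ from
the one considered here. We are not aware of an earlier resolution of the
throughput conjectures of \cite{ZH}.

\subsection{Contributions and Organization}

The paper establishes the following results.
\begin{itemize}
\item We give the distribution of $N$ for all $\theta>0$, with or without noise
(Thm.~\ref{thm:law}). For $\theta\ge1$, a product formula replaces the bounds
derived from \eqref{eq:ZH} (Cor.~\ref{cor:prod}).
\item We find the tail of $N$. In particular,
$-\log p_k\sim\frac\beta2k^2\log(1+\theta)$ for every $\theta>0$
(Thm.~\ref{thm:tail}).
\item We prove that $R<1/\beta-1$ at every rate and that this bound is attained as
$\theta\to0$. In that limit, we determine $\E N$ up to an error $o(1)$
(Thm.~\ref{thm:rate}).
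\item We disprove the monotonicity of $R$ for every $\beta\le1/4$
(Thm.~\ref{thm:mono}).
\end{itemize}

Section~\ref{sec:model} sets up the model. Section~\ref{sec:pk} treats the decoding
probabilities and Section~\ref{sec:gain} the throughput. Section~\ref{sec:hcn}
gives the consequences for cellular coverage, and Section~\ref{sec:concl} concludes.
The longer proofs are in the appendices.

\section{System Model and Metrics}\label{sec:model}

\subsection{The Process of Received Powers}

The transmitters form a Poisson point process (PPP) in $\mathbb{R}^d$ with density
$a\|x\|^b$. The receiver at the origin obtains power $h_x\|x\|^{-\alpha}$ from a
transmitter at $x$, where the fading coefficients $h_x$ are iid. We assume
$\beta\triangleq(d+b)/\alpha\in(0,1)$ and $0<\E[h^\beta]<\infty$. By
\cite[Lemma~1]{ZH}, in a suitable unit of power, the received powers
$\xi_1^{-1}>\xi_2^{-1}>\cdots$ form a PPP $\Psi$ on $(0,\infty)$ with intensity
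measure
\[
\rho(\d x)=\beta x^{-\beta-1}\d x .
\]
Let $W\ge0$ be the noise power in this unit, $I_k=\sum_{j>k}\xi_j^{-1}$, and $I=I_0$.
Since $\E e^{-sI}=\exp(-\Gamma(1-\beta)s^\beta)$, the moments
$\mu_k\triangleq\E[(I+W)^{-k\beta}]$ are $\mu_0=1$ and
\[
\mu_k=\frac1{\Gamma(k\beta)}\int_0^\infty s^{k\beta-1}e^{-Ws-\Gamma(1-\beta)s^\beta}\d s,
\qquad k\ge1 .
\]
In particular,
\begin{equation}\label{eq:mu}
\mu_k=\frac{k!}{\Gamma(1+k\beta)\Gamma(1-\beta)^k}\qquad\text{if }W=0 .
\end{equation}
We will use the Mecke equation \cite[Thm.~4.4]{LP}: for measurable $f\ge0$,
\[
\E\sum_{\mathbf x}f(\mathbf x,\Psi\setminus\mathbf x)=\int\E f(\mathbf x,\Psi)\,\rho^k(\d\mathbf x),
\]
where the sum is over $k$-tuples of distinct points of $\Psi$.

\subsection{Decoding Rule and Metrics}

For a threshold $\theta>0$, the number of decoded users is
\[
N=\sup\{k\ge0:\ \xi_i^{-1}>\theta(I_i+W)\text{ for all }i\le k\}.
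\]
The metrics are $p_k=\P(N\ge k)$ and the aggregate throughput
$R(\theta)=\log(1+\theta)\,\E N$, with natural logarithms. Throughout, we write
\[
L=\frac1\theta,\qquad H=1+L,\qquad t=\frac1H=\frac{\theta}{1+\theta},\qquad
\nu=\lceil L\rceil .
\]
A user of power $x$ can be decoded iff $x>tT$, where $T$ is the total uncanceled
power, including $x$ and the noise.

\section{The Probability of Successive Decoding}\label{sec:pk}

\subsection{Removable Sets}

Instead of integrating over the $k$ strongest users, we count sets of users that
can be canceled. For a finite set $A$ of powers, let $\Sigma(A)$ be its sum.

\begin{definition}
Let $J>0$. A finite set $A\subset(0,\infty)$ is \emph{removable over $J$} if
\[
x>t\Big(J+\sum_{y\in A,\,y\le x}y\Big)\quad\text{for all }x\in A .
\]
It is \emph{removable in parallel over $J$} if $x>t(J+\Sigma(A))$ for all $x\in A$.
The indicators of these two properties are $\chi(A,J)$ and $\cp(A,J)$.
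\end{definition}

Define
\[
Z_{j,n}=\sum_{A,B}\chi\big(A,J_{A,B}+\Sigma(B)\big)\,\cp(B,J_{A,B}),
\qquad J_{A,B}=W+I-\Sigma(A\cup B),
\]
where the sum is over disjoint $A,B\subset\Psi$ with $|A|=j$ and $|B|=n$. Fewer than
$1/t$ users can each exceed a fraction $t$ of the same total, so $Z_{j,n}=0$ for
$n>\nu$.

\begin{lemma}\label{lem:comb}
For every nonempty finite $A$ and every $J>0$,
\begin{equation}\label{eq:inv}
\sum_{B\subset A}(-1)^{|B|}\chi\big(A\setminus B,J+\Sigma(B)\big)\,\cp(B,J)=0 .
\end{equation}
Moreover, for every $j\ge0$,
\begin{equation}\label{eq:ie}
\one\{N=j\}=\sum_{n=0}^{\nu}(-1)^nZ_{j,n}\ \ge\ Z_{j,0}-Z_{j,1}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $x=\min A$, $B\subset A\setminus\{x\}$ and $B'=B\cup\{x\}$. Separating the
condition on $x$ gives
\[
\chi\big(A\setminus B,J+\Sigma(B)\big)
=\one\{x>t(J+\Sigma(B'))\}\,\chi\big(A\setminus B',J+\Sigma(B')\big).
\]
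Since $x=\min B'$, the first factor on the right equals $\cp(B',J)$. When it is one,
$\cp(B,J)=1$ as well. Hence the terms of $B$ and $B'$ in \eqref{eq:inv} cancel.

For \eqref{eq:ie}, fix $A\subset\Psi$ with $|A|=j$. Put $T=W+I-\Sigma(A)$ and
$D=\{y\in\Psi\setminus A:y>tT\}$. The contribution of $A$ to $Z_{j,n}$ is
$\chi(A,T)\binom{|D|}{n}$, so its contribution to the alternating sum is
$\chi(A,T)\one\{D=\emptyset\}$. If this equals one, the points of $A$ exceed $tT$ and
no other point does. Thus $A$ consists of the $j$ strongest users. For that set,
$\chi(A,T)=1$ means that the first $j$ attempts succeed, and $D=\emptyset$ means that
the next one fails. This proves the equality. The inequality follows from
$\one\{D=\emptyset\}\ge1-|D|$.
\end{IEEEproof}

The proof of \eqref{eq:ZH} in \cite{ZH} also counts sets of users, and it needs
$\theta\ge1$ to make the counted set unique. Lemma~\ref{lem:comb} uses a different
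uniqueness property, which holds for every $\theta$: at most one removable set
leaves no decodable user behind.

\subsection{The Exact Distribution}

Let $c_{j,0}=1$, and for $j\ge0$ and $n\ge1$ let
\begin{equation}\label{eq:c}
c_{j,n}=\frac{\beta^n}{n!}\int_{\substack{v_1,\dots,v_n>t\\ v_1+\dots+v_n<1}}
\Big(1-\sum_{i=1}^nv_i\Big)^{(j+n)\beta-1}\prod_{i=1}^nv_i^{-\beta-1}\,\d\mathbf v .
\end{equation}
These numbers are finite, and they vanish for $n>\nu$.

\begin{theorem}[Exact distribution]\label{thm:law}
Let $\beta\in(0,1)$, $\theta>0$ and $W\ge0$. Define $m_0=1$ and
\begin{equation}\label{eq:rec}
m_k=\sum_{n=1}^{\min\{k,\nu\}}(-1)^{n+1}c_{k-n,n}\,m_{k-n},\qquad k\ge1 .
\end{equation}
Then
\begin{align}
\P(N=k)&=m_k\sum_{n=0}^{\nu}(-1)^nc_{k,n}\,\mu_{k+n},&&k\ge0,\label{eq:pmf}\\
p_k&=\sum_{j=\max\{0,k-\nu\}}^{k-1}m_j\sum_{n=k-j}^{\nu}(-1)^{n+1}c_{j,n}\,\mu_{j+n},
&&k\ge1.\label{eq:pk}
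\end{align}
\end{theorem}

\begin{IEEEproof}
We identify a tuple with the set of its entries. We first define $m_k$ by $m_0=1$ and
\begin{equation}\label{eq:m}
m_k=\frac1{k!}\int\chi(\mathbf x,1)\,\rho^k(\d\mathbf x),
\end{equation}
and then show that it satisfies \eqref{eq:rec}. The integral is finite, because
$\chi(\mathbf x,1)=1$ forces $x_i>\theta$ for all $i$. By scaling, replacing
$\chi(\mathbf x,1)$ by $\chi(\mathbf x,J)$ multiplies it by $J^{-k\beta}$. Therefore
\begin{align}
\frac1{j!\,n!}\iint\chi\big(\mathbf x,J+\Sigma(\mathbf y)\big)\cp(\mathbf y,J)\,
\rho^j(\d\mathbf x)\rho^n(\d\mathbf y)
&=\frac{m_j}{n!}\int\frac{\cp(\mathbf y,J)}{(J+\Sigma(\mathbf y))^{j\beta}}\,\rho^n(\d\mathbf y)
\notag\\
&=m_j\,c_{j,n}\,J^{-(j+n)\beta}.\label{eq:scale}
\end{align}
The last step is the substitution $y_i=Jv_i/(1-\Sigma(\mathbf v))$. Its Jacobian is
$J^n(1-\Sigma(\mathbf v))^{-n-1}$, and it turns $\cp(\mathbf y,J)=1$ into
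$v_1,\dots,v_n>t$.

Now take $J=1$ in \eqref{eq:inv} and integrate with respect to $\rho^k/k!$. There are
$\binom kn$ subsets $B$ of size $n$, so \eqref{eq:scale} gives
\begin{equation}\label{eq:zero}
\sum_{j+n=k}(-1)^nm_jc_{j,n}=0,\qquad k\ge1,
\end{equation}
which is \eqref{eq:rec}. Next, the Mecke equation and \eqref{eq:scale} with $J=I+W$
give
\begin{equation}\label{eq:EZ}
\E Z_{j,n}=m_j\,c_{j,n}\,\mu_{j+n}.
\end{equation}
Taking expectations in \eqref{eq:ie} proves \eqref{eq:pmf}. Finally, insert
\eqref{eq:pmf} in $p_k=1-\sum_{j<k}\P(N=j)$. The term $j=n=0$ cancels the leading
$1$, and the terms with $0<j+n<k$ cancel by \eqref{eq:zero}. The remaining terms form
\eqref{eq:pk}.
\end{IEEEproof}

Each coefficient is a single integral. Let $S_n$ be a sum of $n$ iid variables with
density $\beta x^{-\beta-1}$ on $(1,\infty)$, and let $\phi(s)=\E e^{-sS_1}$. Setting
$v_i=x_i/H$ in \eqref{eq:c} gives, with $\gamma=(j+n)\beta$ and $n\ge1$,
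\begin{equation}\label{eq:single}
c_{j,n}=\frac{H^{1-j\beta}}{n!}\E\big[(H-S_n)^{\gamma-1};\,S_n<H\big]
=\frac{H^{1-j\beta}\,\Gamma(\gamma)}{2\pi\mathrm i\,n!}
\int_{1-\mathrm i\infty}^{1+\mathrm i\infty}e^{Hs}s^{-\gamma}\phi(s)^n\,\d s .
\end{equation}
The Laplace inversion is valid because the expectation is continuous in $H$ and
$\phi(1+\mathrm iu)=O(1/|u|)$ makes the integral absolutely convergent. Thus $p_k$
requires $O(k\nu)$ one-dimensional integrals and $O(k\nu)$ arithmetic operations.

Up to normalization, the $c_{j,n}$ are the terms of Handa's two-parameter Dickman
function \cite{Handa}. The fact that noise enters only through $\mu_k$ corresponds to
the noise factorization in \cite{BK}. The new ingredients are the factorization
\eqref{eq:pmf} and the recursion \eqref{eq:rec}, which remove the $k$-fold integral.
They are similar in spirit to the triangular equations for the final size of an
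epidemic \cite{Ball}.

\subsection{The Product Formula}

For $i\ge1$, let
\begin{equation}\label{eq:F}
F_i={}_2F_1\big((i-1)\beta,i\beta;1+i\beta;-L\big)
=\int_0^1\frac{i\beta\,u^{i\beta-1}}{(1+Lu)^{(i-1)\beta}}\,\d u .
\end{equation}
The substitution $v=1/(1+y)$ in \eqref{eq:c} gives
\begin{equation}\label{eq:c1}
c_{i-1,1}=\beta\int_0^Ly^{i\beta-1}(1+y)^{-(i-1)\beta}\d y=\frac{L^{i\beta}F_i}{i}.
\end{equation}
For all $\theta>0$, we define
\[
\bar p_k\triangleq\mu_k\prod_{i=1}^kc_{i-1,1}
=\frac{\mu_k}{k!}\,\theta^{-\frac\beta2k(k+1)}\prod_{i=1}^kF_i .
\]
If $\theta\ge1$, then $\nu=1$, and \eqref{eq:rec} and \eqref{eq:pk} each have a single
term. This yields the following corollary.

\begin{corollary}[Product formula]\label{cor:prod}
For $\theta\ge1$ and $W\ge0$, $p_k=\bar p_k$. In particular, without noise,
\[
p_k=\frac{\prod_{i=2}^k{}_2F_1\big((i-1)\beta,i\beta;1+i\beta;-1/\theta\big)}
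{\theta^{\frac\beta2k(k+1)}\,\Gamma(1+k\beta)\,\Gamma(1-\beta)^k}.
\]
\end{corollary}

For $\theta\ge1$, the two bounds in \cite[Prop.~5]{ZH} are exactly what one obtains
from $(1+L)^{-(i-1)\beta}\le F_i\le1$. For $W=0$, the product structure reflects the
stick-breaking representation of the Poisson--Dirichlet process \cite{PPY}.

When $\beta=1/2$, $W=0$ and $\theta\ge1$, the first three probabilities are
\begin{equation}\label{eq:half}
p_1=\frac{2\sqrt L}{\pi},\qquad p_2=p_1\big(\sqrt{1+L}-1\big),\qquad
p_3=\frac4\pi\,p_2\big(\sqrt L-\arctan\sqrt L\big).
\end{equation}
Table~\ref{tab:cmp} compares the exact values with the earlier bounds.

\begin{table}[ht]
\centering
\caption{Values of $p_k$ for $\beta=1/2$, $\theta=1$ and $W=0$}\label{tab:cmp}
\begin{tabular}{|c|c|c|c|}\hline
 & $k=2$ & $k=3$ & $k=4$\\\hline
Lower bound of \cite{ZH} & 0.225 & 0.048 & 0.006\\
Exact value & 0.264 & 0.072 & 0.013\\
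Upper bound of \cite{ZH} & 0.318 & 0.135 & 0.051\\\hline
\end{tabular}
\end{table}

\subsection{The Decay of the Decoding Probability}

For $\theta<1$, the product still describes the tail of $N$ up to a constant factor.

\begin{theorem}[Tail]\label{thm:tail}
For all $\theta>0$ and $W\ge0$, we have $p_k\le\bar p_k$, and $p_k/\bar p_k$ converges
to a positive limit. There is a constant $C=C(\beta,\theta)\in(0,\infty)$ such that,
as $k\to\infty$,
\[
p_k\sim C\,\frac{\mu_k}{k!}\;k^{-\frac{1+\beta}{\beta\theta}}
\Big(1+\frac1\theta\Big)^{(1+\beta)k}(1+\theta)^{-\frac\beta2k(k+1)} .
\]
\end{theorem}

The proof, given in App.~\ref{app:tail}, shows that $m_k\mu_k/\bar p_k$ is the
probability of an ordering event for independent random variables. Since
$\log\mu_k=O(k\log k)$, the theorem implies
$-\log p_k\sim\frac\beta2k^2\log(1+\theta)$. Decay that is exponential in $k^2$, which
\cite{ZH} established for $\theta>1$, thus occurs at every code rate.

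\section{The Aggregate Throughput}\label{sec:gain}

In this section, $W=0$ and $R_0\triangleq1/\beta-1$.

\subsection{The Mean Number of Decoded Users}

At low rates, it is convenient to follow a single user. Let $\Psi_w$ be a PPP with
intensity measure $w\rho$, and put
\[
X_w=\sum_{y\in\Psi_w,\,y<1}y,\qquad
Q_w=\sup_{z\ge1}\Big(\sum_{y\in\Psi_w,\,1<y\le z}y-H(z-1)\Big).
\]
These variables are nonnegative and independent, and both are stochastically
increasing in $w$.

\begin{lemma}\label{lem:tag}
$\E N=\int_0^\infty\P(X_w+Q_w<L)\,\d w$.
\end{lemma}

\begin{IEEEproof}
By the Mecke equation, $\E N=\int\P(x\text{ is decoded in }\Psi\cup\{x\})\rho(\d x)$.
Put $w=x^{-\beta}$ and divide all powers by $x$. Then $\rho(\d x)$ becomes $\d w$,
$\Psi$ becomes $\Psi_w$, and the added user has unit power. This user is decoded iff
\[
1+X_w+\sum_{y\in\Psi_w,\,1<y\le z}y<Hz
\]
for $z=1$ and for each of the finitely many points $z>1$ of $\Psi_w$. The supremum
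defining $Q_w$ is attained at one of these values of $z$, so the condition is
$X_w+Q_w<H-1=L$.
\end{IEEEproof}

\subsection{The Optimal Bound}

\begin{theorem}[Maximal throughput]\label{thm:rate}
For every $\beta\in(0,1)$ and $\theta>0$,
\begin{equation}\label{eq:univ}
R(\theta)<\frac1\beta-1 .
\end{equation}
Moreover, as $\theta\to0$,
\begin{equation}\label{eq:second}
\E N=\frac{1-\beta}{\beta\theta}-\frac{(1-\beta)^3}{\beta^2(2-\beta)}+o(1).
\end{equation}
Consequently, $\sup_{\theta>0}R(\theta)=\lim_{\theta\to0}R(\theta)=1/\beta-1$.
\end{theorem}

The proof is in App.~\ref{app:rate}. For \eqref{eq:univ}, we drop $Q_w$ from
Lemma~\ref{lem:tag} and bound the mean overshoot of $X_w$ above $L$. This is in the
spirit of Lorden's inequality \cite{Lorden}, but a bound adapted to $\rho$ is needed.
For \eqref{eq:second}, we show that $Q_w$, the effect of the stronger users, behaves
like the waiting time in an M/D/1 queue of load $1-\beta$.

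For example, a uniform planar network with $\alpha=4$ has
$\E N=1/\theta-1/3+o(1)$ and $R(\theta)=1-\frac56\theta+o(\theta)$. Since noise can
only reduce $N$, \eqref{eq:univ} also holds for $W>0$.

\subsection{The Failure of Monotonicity}

In \cite{ZH}, the bound at all rates was inferred from the conjecture that $R$
decreases with $\theta$. Although the bound is correct, the conjecture is false in
general.

\begin{theorem}[Non-monotonicity]\label{thm:mono}
For every $\beta\in(0,1/4]$, we have $R'(\theta)>0$ at $\theta=(3/2)^{1/\beta}$.
Moreover,
\begin{equation}\label{eq:ratio}
\frac{R(e^{1/\beta})}{R(2)}\ge\frac{\sinc\beta}{5\sqrt\beta},
\qquad\text{where }\sinc\beta=\frac{\sin\pi\beta}{\pi\beta}.
\end{equation}
Thus, for small enough $\beta$, raising the per-user rate can multiply the throughput
by an arbitrarily large factor.
\end{theorem}

The proof (App.~\ref{app:mono}) differentiates the product formula. The first claim
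reduces to five numerical inequalities, while \eqref{eq:ratio} is a direct estimate.
The value $\beta=1/4$ occurs for $\alpha=4$ in a uniform linear network, and also in a
planar network with $b=-1$. The throughput simulations reported in \cite{ZH} have
$\beta\ge1/3$, so they do not conflict with the theorem.

\section{Application to Cellular Coverage}\label{sec:hcn}

Consider the heterogeneous cellular model of \cite[Sec.~VII]{ZH}, in which each point
of $\Psi$ is an accessible base station independently with probability $\eta$. The
coverage probability with unlimited SIC is
$P_c^{\rm SIC}=\sum_{k\ge1}\eta(1-\eta)^{k-1}p_k$. With at most $n-1$ cancellations,
the coverage probability $P_{c,n}^{\rm SIC}$ is at least the $n$-th partial sum, with
equality if $\theta\ge1$ \cite[Props.~13 and 14]{ZH}.

Thm.~\ref{thm:law} makes every term of this series explicit. Since $p_k$ decreases
with $k$, Thm.~\ref{thm:tail} bounds the loss due to a finite SIC capability:
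\[
0\le P_c^{\rm SIC}-P_{c,n}^{\rm SIC}\le(1-\eta)^n\,\bar p_{n+1},\qquad\theta>0 .
\]
For $\alpha=4$ and $\theta\ge1$, \eqref{eq:half} gives the exact coverage probability
with a single cancellation,
\[
P_{c,2}^{\rm SIC}=\frac{2\eta}{\pi\sqrt\theta}\Big(\eta+(1-\eta)\sqrt{1+1/\theta}\Big).
\]

\section{Conclusions}\label{sec:concl}

Counting removable sets reduces the distribution of the number of decoded users to a
linear recursion, and to a product when $\theta\ge1$. The probability of decoding $k$
users decays like $(1+\theta)^{-\beta k^2/2}$ on the logarithmic scale at every rate.
In interference-limited networks, the supremum of the aggregate throughput is
$1/\beta-1$, and no positive rate attains it. Nevertheless, for $\beta\le1/4$ there are
rates at which a small increase improves the throughput. We have not determined for
which $\beta>1/4$ the throughput is monotone.

\appendices

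\section{Proof of Thm.~\ref{thm:tail}}\label{app:tail}

In \eqref{eq:m}, restrict the integral to $x_1>\dots>x_k$, which absorbs the factor
$1/k!$. Put $J_i=1+x_{i+1}+\dots+x_k$ and $y_i=J_i/x_i$, so that
$J_i=\prod_{l>i}(1+1/y_l)$. For fixed $x_{i+1},\dots,x_k$, the measure $\rho(\d x_i)$
becomes $J_i^{-\beta}\beta y_i^{\beta-1}\d y_i$. Hence $\rho^k(\d\mathbf x)$ becomes
\[
\prod_{i=1}^k\beta y_i^{\beta-1}\Big(\frac{y_i}{1+y_i}\Big)^{(i-1)\beta}\d y_i .
\]
Removability means $y_i<L$ for all $i$. Since $J_i=x_{i+1}(1+y_{i+1})$, the condition
$x_i>x_{i+1}$ means $y_i<1+y_{i+1}$. Let $Y_1,Y_2,\dots$ be independent, where the
density of $Y_i$ on $(0,L)$ is proportional to the $i$-th factor above. By
\eqref{eq:c1},
\begin{equation}\label{eq:order}
m_k\mu_k=\bar p_k\;\P(Y_i<1+Y_{i+1}\text{ for all }i<k).
\end{equation}
This probability is nonincreasing in $k$ and at least $\prod_{i\ge2}\P(Y_i>L-1)$. Each
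factor of the product is positive. Since $y/(1+y)$ is strictly increasing,
$\P(Y_i\le L-1)$ decays exponentially in $i$. So the probability in \eqref{eq:order}
has a positive limit, which does not depend on $W$.

Let $B_i$ have density $i\beta u^{i\beta-1}$ on $(0,1)$. Then
$\E(1-B_i)=1/(1+i\beta)$ and $\E(1-B_i)^2=O(i^{-2})$. The substitution
$1-v=(1-t)u$ in \eqref{eq:c} gives
\begin{align}
c_{i-1,1}&=\frac{H^{1+\beta}}{i(1+\theta)^{i\beta}}\,\E\big[(1+L(1-B_i))^{-1-\beta}\big]\notag\\
&=\frac{H^{1+\beta}}{i(1+\theta)^{i\beta}}\Big(1-\frac{(1+\beta)L}{i\beta}+O(i^{-2})\Big).
\label{eq:casy}
\end{align}

If $N\ge k$, then $Z_{k,0}\ge1$. Together with \eqref{eq:ie} and \eqref{eq:EZ}, this
yields
\[
m_k\mu_k\ \ge\ p_k\ \ge\ \P(N=k)\ \ge\ m_k\mu_k\Big(1-c_{k,1}\frac{\mu_{k+1}}{\mu_k}\Big).
\]
The ratio $\mu_{k+1}/\mu_k$ is at most $W^{-\beta}$ if $W>0$, and it is $O(k)$ by
\eqref{eq:mu} if $W=0$. By \eqref{eq:casy}, $c_{k,1}$ decays exponentially. Thus
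$p_k\sim m_k\mu_k$, and \eqref{eq:order} gives the first two claims. Multiplying
\eqref{eq:casy} over $i\le k$ gives the asymptotic formula. \hfill$\square$

\section{Proof of Thm.~\ref{thm:rate}}\label{app:rate}

We realize $(X_w)_{w\ge0}$ as a subordinator. Then $\E e^{-sX_w}=e^{-wc(s)}$, where
\[
c(s)=\int_0^1(1-e^{-sx})\rho(\d x)=s\int_0^\infty e^{-sx}g(x)\,\d x,\qquad
g(x)=\max\{x^{-\beta}-1,0\}.
\]
We have $\E X_1=\int_0^\infty g=1/R_0$ and $\operatorname{var}X_1=\beta/(2-\beta)$. Let
$U(x)=\int_0^\infty\P(X_w<x)\,\d w$. The measure $U(\d x)$ has Laplace transform
$1/c(s)$. It has no atoms, because $\rho((0,1))=\infty$ implies that $X_w$ has none for
$w>0$.

\subsection{The Bound at Every Rate}

The convolution of $g$ with $U(\d x)$ has Laplace transform $1/s$. Hence
\begin{equation}\label{eq:conv}
\int_{[0,x)}g(x-y)\,U(\d y)=1
\end{equation}
for almost every $x>0$. By Fatou's lemma, the left side is at most $1$ for every $x>0$.
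Integrating \eqref{eq:conv} over $0<x<L$ and subtracting the result from
$U(L)\int_0^\infty g$ gives
\begin{equation}\label{eq:over}
\frac{U(L)}{R_0}-L=\int_{[0,L)}\Big(\int_{L-y}^\infty g(x)\,\d x\Big)U(\d y).
\end{equation}

Let $f(z)=1/\log(1+1/z)-z$. This function is positive. It is increasing, since
$\log(1+u)<u/\sqrt{1+u}$ for $u>0$ implies
\[
f'(z)=\frac{1}{z(1+z)\log^2(1+1/z)}-1>0 .
\]
For $0<z<x<1$, the convexity of $u\mapsto e^{\beta u}-1$ gives
$g(x)/g(z)\le\log x/\log z$. Therefore
\[
\int_z^\infty g(x)\,\d x\le g(z)\Big(\frac{1-z}{\log(1/z)}-z\Big)<g(z)f(z),\qquad0<z<1 .
\]
The last inequality is equivalent to $(1-z)\log(1+z)<z\log(1/z)$, which follows from
$\log(1+z)<z$ and $1-z<\log(1/z)$.

Consequently, $\int_z^\infty g\le f(L)g(z)$ for $0<z\le L$, with strict inequality
unless both sides vanish. So the right side of \eqref{eq:over} is either zero or
strictly less than $f(L)\int_{[0,L)}g(L-y)U(\d y)\le f(L)$. In both cases,
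Lemma~\ref{lem:tag} gives
\[
\E N\le U(L)<R_0\big(L+f(L)\big)=\frac{R_0}{\log(1+\theta)},
\]
which is \eqref{eq:univ}.

\subsection{The Low-rate Expansion}

\begin{lemma}\label{lem:queue}
Fix $\lambda\in(0,1)$, and let $w_\lambda=\lambda H/\beta$ and $Q=Q_{w_\lambda}$. There
is a constant $C_1=C_1(\lambda,\beta)$ such that $\P(Q>q)\le C_1q^{-2}$ for
$1\le q\le H$. Moreover,
\[
\lim_{L\to\infty}\E\min\{Q,L\}=\frac{\lambda}{2(1-\lambda)} .
\]
\end{lemma}

\begin{IEEEproof}
Under the map $u=H(z-1)$, the points above $1$ form a PPP on $(0,\infty)$ with density
$\lambda(1+u/H)^{-1-\beta}$. A point at $u$ has power $1+u/H$. If $V(u)$ is the total
power in $(0,u]$, then $Q=\sup_{u\ge0}(V(u)-u)$ and $\E V(u)\le\lambda u$.

The process $K(u)=V(u)-\E V(u)$ is a martingale. For $n=2,4$, its $n$-th cumulant is
\[
\lambda\int_0^u(1+v/H)^{n-1-\beta}\d v\le u(1+u/H)^{n-1-\beta}.
\]
Let $1\le q\le H$ and $u_j=2^jq$ for $j\ge0$. Then $1+u_j/H\le2^{j+1}$, so
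\[
\frac{\E K(u_j)^4}{u_j^4}\le\frac{2^{(j+1)(3-\beta)}}{u_j^3}
+\frac{3\cdot2^{(j+1)(2-2\beta)}}{u_j^2}\le20\cdot2^{-j\beta}q^{-2}.
\]
By Doob's maximal inequality and a union bound, with probability at least
$1-C_1q^{-2}$ we have
\[
\sup_{u\le u_j}K(u)\le(1-\lambda)u_j/2\quad\text{for all }j\ge0 .
\]
On this event, $V(u)-u\le q$ for $u\le q$, and $V(u)-u\le K(u)-(1-\lambda)u<0$ for
$u>q$. Hence $Q\le q$, which proves the tail bound, and the supremum defining $Q$ is
attained in $[0,q]$.

Fix $q$ and let $H\to\infty$. On $[0,q]$, the density tends uniformly to $\lambda$ and
the powers tend uniformly to $1$. So the supremum over $[0,q]$ converges in
distribution to $\sup_{u\le q}(\Pi(u)-u)$, where $\Pi$ is a Poisson counting process of
rate $\lambda$. Letting $q\to\infty$ shows that $Q$ converges in distribution to
$\sup_{u\ge0}(\Pi(u)-u)$. This is the stationary M/D/1 waiting time, whose mean is
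$\lambda/(2(1-\lambda))$ by the Pollaczek--Khinchine formula \cite[Ch.~VIII]{Asm}. The
tail bound makes $\min\{Q,L\}$ uniformly integrable, so the means converge.
\end{IEEEproof}

We also need the second-order renewal theorem \cite[Sec.~XI.3]{Feller}. For iid positive
non-lattice steps with first two moments $e_1,e_2<\infty$, it states that the expected
number of partial sums in $(0,x]$ is $x/e_1+e_2/(2e_1^2)-1+o(1)$. Sample $X$ at the
points of an independent unit-rate Poisson process. This gives such a random walk, with
renewal function $U$, $e_1=1/R_0$ and $e_2=\beta/(2-\beta)+2/R_0^2$. Hence
\[
U(x)=R_0x+U_0+o(1)\quad\text{as }x\to\infty,\qquad U_0=\frac{R_0^2\,\beta}{2(2-\beta)} .
\]
In particular, $U(x)-R_0\max\{x,0\}$ is bounded on $\mathbb R$. Take $Q$ as in
Lemma~\ref{lem:queue}, independent of $X$. Since $L-Q\to\infty$ in probability,
\begin{equation}\label{eq:EU}
\int_0^\infty\P(X_w+Q<L)\,\d w=\E\,U(L-Q)=R_0L+U_0-\frac{R_0\lambda}{2(1-\lambda)}+o(1).
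\end{equation}

First let $\lambda<1-\beta$. For $w\ge w_\lambda$, $Q_w$ is stochastically larger than
$Q$. By Lemma~\ref{lem:tag},
\[
\E N\le w_\lambda+\int_{w_\lambda}^\infty\P(X_w+Q<L)\,\d w
\le\E\,U(L-Q)+w_\lambda\,\P(X_{w_\lambda}+Q\ge L).
\]
Here $\E X_{w_\lambda}=\lambda H/(1-\beta)$. Fix $0<\epsilon<1-\lambda/(1-\beta)$. Since
$X$ has bounded jumps, the Chernoff bound shows that
$\P(X_{w_\lambda}\ge L-\epsilon H)$ is exponentially small in $H$. By
Lemma~\ref{lem:queue}, $\P(Q>\epsilon H)=O(H^{-2})$. As $w_\lambda=O(H)$, the last term
above is $o(1)$.

Now let $1-\beta<\lambda<1$. For $w\le w_\lambda$, $Q_w$ is stochastically smaller than
$Q$. For every $s>0$, it follows that
\[
\E N\ge\E\,U(L-Q)-\int_{w_\lambda}^\infty\P(X_w<L)\,\d w
\ge\E\,U(L-Q)-\frac{e^{sL-w_\lambda c(s)}}{c(s)} .
\]
Since $c(s)/s\to\beta/(1-\beta)$ as $s\to0$, we can fix $s$ with
$\lambda c(s)/\beta>s$. The last term is then $o(1)$.

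Insert \eqref{eq:EU} in these two bounds, let $L\to\infty$, and then let
$\lambda\to1-\beta$ from either side. We obtain
\[
\lim_{L\to\infty}(\E N-R_0L)=U_0-\frac{R_0^2}{2}=-\frac{(1-\beta)^3}{\beta^2(2-\beta)},
\]
which is \eqref{eq:second}. \hfill$\square$

\section{Proof of Thm.~\ref{thm:mono}}\label{app:mono}

For $\theta>1$, Cor.~\ref{cor:prod} gives, with $p_0=1$,
\[
\frac{p_i}{p_{i-1}}=\theta^{-i\beta}\kappa_iF_i,\qquad
\kappa_i=\frac{\Gamma(1+(i-1)\beta)}{\Gamma(1+i\beta)\Gamma(1-\beta)} .
\]
With $\psi=\Gamma'/\Gamma$, which is increasing,
\[
\frac{\partial\log\kappa_i}{\partial\beta}
=(i-1)\big[\psi(1+(i-1)\beta)-\psi(1+i\beta)\big]+\psi(1-\beta)-\psi(1+i\beta)<0 .
\]
So $\kappa_i$ decreases with $\beta$ from the value $1$ at $\beta=0$. Since $F_i\le1$,
we get $p_k\le\theta^{-\beta k^2/2}$. Therefore
\[
R(2)\le\log3\int_0^\infty2^{-\beta x^2/2}\d x<\frac{1.7}{\sqrt\beta}.
\]
On the other hand, $p_1=\theta^{-\beta}\sinc\beta$ gives
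$R(e^{1/\beta})\ge\sinc\beta/(e\beta)$. This proves \eqref{eq:ratio}.

For the first claim, differentiate the integral in \eqref{eq:c1} with respect to $L$.
This gives
\[
-\frac{\theta}{p_k}\frac{\partial p_k}{\partial\theta}=\beta\sum_{i=1}^ki\varepsilon_i,
\qquad\varepsilon_i=\frac{(1+L)^{-(i-1)\beta}}{F_i}\in(0,1].
\]
The bound $p_k\le\theta^{-\beta k^2/2}$ justifies termwise differentiation of
$\E N=\sum_{k\ge1}p_k$. From now on, let $\theta=(3/2)^{1/\beta}$. Then
\begin{equation}\label{eq:der}
\theta\log\theta\,\frac{R'(\theta)}{R(\theta)}
=\tau(\beta)-\log\frac32\cdot\frac{\sum_{k\ge1}p_k\sum_{i\le k}i\varepsilon_i}{\sum_{k\ge1}p_k},
\qquad\tau(\beta)=\frac{\theta}{1+\theta}\cdot\frac{\log\theta}{\log(1+\theta)} .
\end{equation}
Both factors of $\tau$ increase with $\theta$, so $\tau$ decreases with $\beta$.

By \eqref{eq:F}, $F_i$ is the mean of the convex function $(1+Lu)^{-(i-1)\beta}$ under a
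distribution on $[0,1]$ with mean $i\beta/(1+i\beta)$. The chord bound and Jensen's
inequality give, respectively,
\begin{align*}
F_i&\le\bar F_i\triangleq1-\frac{i\beta}{1+i\beta}\Big(1-(1+L)^{-(i-1)\beta}\Big),\\
\varepsilon_i&\le\bar\varepsilon_i\triangleq\Big(1+\frac{L}{D_i}\Big)^{-(i-1)\beta},
\qquad D_i=1+i\beta(1+L).
\end{align*}
Both bounds are nonincreasing in $L$ for fixed $\beta$, and in $\beta$ for fixed $L$.
For $\bar\varepsilon_i$, the latter holds because $\beta/D_i$ and $D_i\log(1+L/D_i)$
both increase with $\beta$. As $L=(2/3)^{1/\beta}$ increases with $\beta$, the
quantities $\kappa_i$, $\bar F_i$ and $\bar\varepsilon_i$ are nonincreasing functions of
the single variable $\beta$. We give them their limiting value $1$ at $\beta=0$, and
define
\[
\omega_k(\beta)=\prod_{i=2}^k\Big(\frac23\Big)^i\kappa_i\bar F_i,\qquad
T_k(\beta)=\sum_{i=1}^ki\bar\varepsilon_i,\qquad
G(\beta)=\log\frac32\cdot\frac{\sum_{k\ge1}\omega_kT_k}{\sum_{k\ge1}\omega_k}.
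\]

Let $0\le\beta_0\le\beta\le\beta_1$ with $\beta>0$. Then
$\sum_{i\le k}i\varepsilon_i\le T_k(\beta_0)$, and $T_k(\beta_0)$ increases with $k$.
Also, $p_k/\omega_k(\beta_0)$ is nonincreasing in $k$. So the distribution on
$\{1,2,\dots\}$ proportional to $p_k$ is stochastically smaller than the one
proportional to $\omega_k(\beta_0)$. The right side of \eqref{eq:der} is therefore at
least $\tau(\beta_1)-G(\beta_0)$.

Table~\ref{tab:num} shows that this difference is positive on five intervals that cover
$(0,1/4]$. Seven terms of each series suffice to check the entries. Indeed,
$\omega_k\le(2/3)^{k(k+1)/2-1}$ and $T_k\le k(k+1)/2$, so the terms with $k\ge8$
contribute less than $3\cdot10^{-5}$ to either sum. \hfill$\square$

\begin{table}[ht]
\centering
\caption{The five inequalities $G(\beta_0)<\tau(\beta_1)$. The sums are evaluated at
$\beta_0$ and rounded.}\label{tab:num}
\begin{tabular}{|c|c|c|c|c|c|}\hline
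$\beta_0$ & $\beta_1$ & $\sum\omega_k$ & $\sum\omega_kT_k$ & $G(\beta_0)$ & $\tau(\beta_1)$\\\hline
0     & 0.17  & 1.606 & 3.442 & $<0.870$ & $>0.882$\\
0.17  & 0.21  & 1.532 & 3.042 & $<0.806$ & $>0.815$\\
0.21  & 0.23  & 1.498 & 2.863 & $<0.776$ & $>0.782$\\
0.23  & 0.243 & 1.479 & 2.769 & $<0.760$ & $>0.762$\\
0.243 & 0.25  & 1.467 & 2.708 & $<0.750$ & $>0.751$\\\hline
\end{tabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{ZH} X.~Zhang and M.~Haenggi, ``The performance of successive interference
cancellation in random wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~60,
no.~10, 2014. Results are numbered as in arXiv:1402.1557.
\bibitem{BK} B.~B{\l}aszczyszyn and H.~P. Keeler, ``Studying the SINR process of the
typical user in Poisson networks using its factorial moment measures,'' \emph{IEEE
Trans. Inf. Theory}, vol.~61, no.~12, pp.~6774--6794, 2015.
\bibitem{KB} H.~P. Keeler and B.~B{\l}aszczyszyn, ``SINR in wireless networks and the
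two-parameter Poisson--Dirichlet process,'' \emph{IEEE Wireless Commun. Lett.}, vol.~3,
no.~5, 2014.
\bibitem{KBK} H.~P. Keeler, B.~B{\l}aszczyszyn, and M.~K. Karray, ``SINR-based
$k$-coverage probability in cellular networks with arbitrary shadowing,'' in \emph{Proc.
IEEE ISIT}, 2013.
\bibitem{PY} J.~Pitman and M.~Yor, ``The two-parameter Poisson--Dirichlet distribution
derived from a stable subordinator,'' \emph{Ann. Probab.}, vol.~25, pp.~855--900, 1997.
\bibitem{Handa} K.~Handa, ``The two-parameter Poisson--Dirichlet point process,''
\emph{Bernoulli}, vol.~15, no.~4, pp.~1082--1116, 2009.
\bibitem{AW} I.~Angervuori and R.~Wichman, ``Stochastic analysis of successive
interference cancellation in a narrow-beam LEO uplink,'' arXiv:2607.11620, 2026.
\bibitem{ZZ} A.~Zanella and M.~Zorzi, ``Theoretical analysis of the capture probability
in wireless systems with multiple packet reception capabilities,'' \emph{IEEE Trans.
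Commun.}, vol.~60, no.~4, 2012.
\bibitem{BR} A.~Baiocchi and A.~Razzaque, ``Asymptotic analysis of sum-rate under SIC,''
arXiv:2405.12937, 2024.
\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}. Cambridge
University Press, 2017.
\bibitem{Ball} F.~Ball, ``A unified approach to the distribution of total size and total
area under the trajectory of infectives in epidemic models,'' \emph{Adv. Appl. Probab.},
vol.~18, pp.~289--310, 1986.
\bibitem{PPY} M.~Perman, J.~Pitman, and M.~Yor, ``Size-biased sampling of Poisson point
processes and excursions,'' \emph{Probab. Theory Related Fields}, vol.~92, pp.~21--39,
1992.
\bibitem{Lorden} G.~Lorden, ``On excess over the boundary,'' \emph{Ann. Math. Statist.},
vol.~41, pp.~520--527, 1970.
\bibitem{Asm} S.~Asmussen, \emph{Applied Probability and Queues}, 2nd~ed. Springer, 2003.
\bibitem{Feller} W.~Feller, \emph{An Introduction to Probability Theory and Its
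Applications}, vol.~II, 2nd~ed. Wiley, 1971.
\end{thebibliography}

\end{document}
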